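\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Random walk on the range of random walk\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random walk $X$ on the range of a simple random walk on $\mathbb{Z}^3$. This is the only dimension in which the displacement and return probability of $X$ were not known to obey power laws. We prove that graph distance and effective resistance on the range have deterministic almost-sure growth exponents, and that these agree with the exponents recently constructed for the Brownian trace. It follows that the quenched spectral dimension $d_S$ and walk dimension $d_W$ of $X$ exist, and that they satisfy $d_Sd_W=4$ and $3<d_W\leq 11/3$.
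\end{abstract}

\section{Introduction}

Write $S=(S_n)_{n\geq0}$ for a simple random walk on $\mathbb{Z}^d$ with $S_0=0$, and $\bP$ for its law. The sites that $S$ visits and the edges that it crosses form a graph $\cG$, called its range. We denote the graph distance on $\cG$ by $d_\cG$, and the effective resistance, with a unit resistor on each edge, by $R_\cG$. Given $\cG$, let $X$ be the simple random walk on this graph, and let $\bP_x^\cG$ be its quenched law when started from $x$.

For $d\leq2$ the range is the whole lattice. For $d\geq5$, Croydon \cite{Cr} obtained scaling limits for $n^{-1/2}d_\cG(0,X_{\lfloor tn\rfloor})$ and $n^{-1/4}X_{\lfloor tn\rfloor}$, and showed that the return probability is of order $n^{-1/2}$. He also proved that these powers acquire logarithmic corrections when $d=4$. The corrections, and the scaling limit in that dimension, have since been identified \cite{CS,Sh12,SW}. All of these results depend on the fact that $\cG$ resembles a half-line on large scales. When $d=3$ it contains loops of every size, and the determination of the spectral and walk dimensions was left open in \cite{Cr}. Simulations give $d_S\approx8/7$ and $d_W\approx7/2$ \cite{HWBM}, and Shiraishi \cite{Sh10} proved that the return probability decays polynomially faster than $n^{-1/2}$. However, the existence of neither dimension was known.

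The underlying geometric question, which goes back to Burdzy and Lawler \cite{BL}, is whether $d_\cG$ and $R_\cG$ have growth exponents. Its Brownian counterpart was settled recently. For a Brownian motion $W$ in $\mathbb{R}^3$, let $\cB_m$ be the graph on $\{0,\dots,m-1\}$ in which distinct $i,j$ are adjacent if $W_{[i,i+1]}\cap W_{[j,j+1]}\neq\emptyset$. B\"aumler and Hutchcroft \cite{BH} showed that the expected distance and resistance between $0$ and $m-1$ in $\cB_m$ are $m^{\theta+o(1)}$ and $m^{\theta_{\rm res}+o(1)}$ for some constants $\theta$ and $\theta_{\rm res}$. Independently, Shiraishi \cite{Sh26} constructed $\theta$, and identified $2\theta$ as the least Hausdorff dimension of a curve joining $W_0$ to $W_1$ in $W_{[0,1]}$. Both arguments use exact scale invariance, and the extension to simple random walk is recorded as an open problem in \cite{BH} and \cite{HLPS}. Our first result provides this extension.

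\begin{thm}\label{geo}
Let $d=3$. There exist deterministic constants $1<\rho\leq\gamma\leq5/3$ such that, $\bP$-a.s.,
\[d_\cG(0,x)=|x|^{\gamma+o(1)},\qquad R_\cG(0,x)=|x|^{\rho+o(1)},\]
as $|x|\to\infty$ in $\cG$. In the graph formed by the first $n$ steps of $S$, the distance and resistance between $0$ and $S_n$ are $n^{\gamma/2+o(1)}$ and $n^{\rho/2+o(1)}$, both $\bP$-a.s.\ and in expectation. Moreover, $\gamma=2\theta$ and $\rho=2\theta_{\rm res}$.
\end{thm}

From this we obtain the three-dimensional counterparts of the powers $1/2$ and $1/4$ in the main results of \cite{Cr}.

\begin{thm}\label{walk}
Let $d=3$. For $\bP$-a.e.\ realisation of $\cG$,
\[\bP_0^\cG(X_{2n}=0)=n^{-\frac{2}{2+\rho}+o(1)},\]
and, $\bP_0^\cG$-a.s.,
\[\max_{m\leq n}|X_m|=n^{\frac{1}{2+\rho}+o(1)},\qquad\max_{m\leq n}d_\cG(0,X_m)=n^{\frac{\gamma}{2+\rho}+o(1)}.\]
The last two statements hold in $\bP^\cG_0$-probability for $|X_n|$ and $d_\cG(0,X_n)$.
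\end{thm}

The quenched spectral dimension and Euclidean walk dimension therefore exist for every $d$. For $d=3$ they are
\[d_S=\frac{4}{2+\rho}\in\left[\frac{12}{11},\frac43\right),\qquad d_W=2+\rho\in\left(3,\frac{11}{3}\right].\]
The relation $d_Sd_W=4$ agrees with the simulations quoted above, and recent numerics give $\gamma\approx1.48$ \cite{SLD}. We stress that our results concern exponents only. We do not prove a functional limit theorem for $X$ in three dimensions, and we do not compute $\rho$ or $\gamma$.

Let us describe the main difficulty. Submultiplicativity, much as in \cite{BH,Sh26}, bounds the lattice exponents above by the Brownian ones. For the converse one would like to couple $S$ closely with $W$, but two parts of a path can come very close together without meeting. Such near misses are rare, yet an optimal flow might make heavy use of them. We bridge the near misses with artificial resistors, and show that these carry a negligible part of the energy. To do so, we resample the path around a near miss so that all the strands there become connected, but only through pieces of large resistance. The new configuration is much more likely than the near miss, and it dissipates a comparable amount of energy. This comparison is in the spirit of the local modification arguments of Kesten \cite{Ke} and of Aizenman and Grimmett \cite{AG}. The theorems of \cite{BH,Sh26} are used only to name the exponents.

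Section \ref{blocksec} introduces coarse-grained versions of the range, and Section \ref{ressec} describes the resampling. In Section \ref{nearsec} we use it to remove near misses. The exponents are shown to exist in Section \ref{expsec}, and the two theorems are proved in Section \ref{assec}. From now on $d=3$.

\section{Block graphs and their typical size}\label{blocksec}

We treat distance and resistance together by fixing $q\in\{1,2\}$. A network is a finite connected multigraph $N$ with edge resistances $r(e)>0$. The \emph{cost} of a flow $f$ is $\cE(f):=\sum_er(e)|f(e)|^q$, and $R_N(x,y)$ is the least cost of a unit flow from $x$ to $y$. This metric is the shortest path distance if $q=1$ and the effective resistance if $q=2$. Distances and diameters in networks refer to $R_N$. By the optimal flow we mean a geodesic chosen by a fixed rule if $q=1$, and the current if $q=2$. In both cases it satisfies $|f|\leq1$.

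Networks will be compared by rerouting. Let $\pi$ map the vertices of $N$ to those of $N'$. Suppose that some edges of $N$ are kept as edges of $N'$, and that every other edge $e=\{x,y\}$ is assigned a subnetwork of $N'$ in which $\pi x$ and $\pi y$ are within distance $\Lambda_e$. Suppose also that no edge of $N'$ lies in more than $m$ of these subnetworks; we call $m$ the congestion. Superposing flows and using convexity, we find that any unit flow $f$ from $x$ to $y$ in $N$ satisfies
\begin{equation}\label{reroute}
R_{N'}(\pi x,\pi y)\leq2\sum_{e\text{ kept}}r(e)|f(e)|^q+2m\sum_{e\text{ not kept}}\Lambda_e|f(e)|^q.
\end{equation}
Convexity also shows that sources and sinks of total strength $s$, placed anywhere in $N$, can be joined by a flow of cost at most $s^q\diam N$.

Given an integer $b\geq1$, mark the steps of $S$ independently with probability $1/b$. Cutting at the marked steps divides time into \emph{blocks}, and we identify a time with its block. For a time interval $I$, let $\Gamma(I)$ be the network on the blocks that meet $I$, defined as follows. Two blocks are joined by a unit resistor if they are consecutive, or if $S$ takes the same value at two times of $I$, one from each. Set $R[u,u']:=R_{\Gamma([u,u'])}(u,u')$. Since $\Gamma(I)$ increases with $I$, this quantity is subadditive, and $\diam\Gamma(I)\leq\max_{[u,u']\subseteq I}R[u,u']$. We call the first coordinate of $S$ its \emph{level}, write $\tau_h$ for the first time that the level is $\pm h$, and define
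\[\psi_b(h):=1+\max\{\bE R[0,\tau_{2^i}]:1\leq2^i\leq h\}.\]
Counting marks and using Wald's identity gives
\begin{equation}\label{growth}
\psi_b(h)\leq C(1+h^2/b),\qquad\psi_b(mh)\leq Cm^2\psi_b(h),\qquad m,h\geq1.
\end{equation}

Throughout, $n$ is a large parameter. We write $x\preceq y$ if $x\leq n^{o(1)}y$, where the $o(1)$ is deterministic and uniform in all parameters not declared fixed. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$. By a diagonal argument, if $x\leq n^\eps y$ w.o.p.\ for each $\eps>0$, then $x\preceq y$ w.o.p. Unless stated otherwise, $b$ and all lengths and times are bounded by a fixed power of $n$. Closed Euclidean balls in $\mathbb{Z}^3$ are denoted $B(z,h)$. We use the Harnack inequality and the standard estimates for Green's functions, capacities and hitting probabilities without further comment, see \cite[Chapters 5 and 6]{LL}.

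\begin{lem}\label{moments}
Let $p\geq1$.\\
(a) Let $\xi(s,s')\geq0$, for integers $s\leq s'$, be subadditive, stationary and independent over non-overlapping intervals, with $\xi(0,1)\leq1$. Then
\[\|\xi(0,s)\|_p\leq C_ps^{3/p}\Big(1+\max_{u\leq s}\bE\xi(0,u)\Big).\]
(b) If $h$ is a power of two, then $\|R[0,\tau_h]\|_p\leq C_ph^{3/p}\psi_b(h)$.
\end{lem}
\begin{proof}
The path up to $\tau_{mh}$ consists of independent copies of the path up to $\tau_h$. Their number depends only on the signs of their level increments, has mean $m^2$, and has $L^p$ norm at most $C_pm^2$. By reflection, these signs are independent of the values of $R$ on the pieces. Rosenthal's inequality \cite{Ro}, which states that $\|\sum\xi_i\|_p\leq C_p(\sum\bE\xi_i+(\sum\bE\xi_i^p)^{1/p})$ for independent $\xi_i\geq0$, therefore gives
\[\|R[0,\tau_{mh}]\|_p\leq C_p\left(m^2\psi_b(h)+m^{2/p}\|R[0,\tau_h]\|_p\right).\]
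Choose a power of two $m\geq2$ with $m^{1/p}\geq C_p$, and iterate, starting from the bound $R[0,\tau_h]\leq\tau_h$ for $h<m$. This proves (b). Part (a) follows in the same way on splitting $[0,s]$ into $m$ nearly equal intervals.
\end{proof}

A \emph{$(z,\ell)$-run} begins when $S$ is in $B(z,2\ell)$ for the first time since the previous run, and ends when $S$ next leaves $B(z,4\ell)$. We call a marked path \emph{regular} if it has the properties in the next lemma.

\begin{lem}\label{regular}
The following hold w.o.p.\ for $S$ run up to a time polynomial in $n$.\\
(a) Blocks contain at most $b\ln^2n$ times, any $b$ consecutive times meet at most $\ln^2n$ blocks, and any $u$ consecutive steps have Euclidean diameter at most $\sqrt{u}\ln n$.\\
(b) For all $z$ and $\ell\geq1$, the walk spends time at most $\ell^2\ln^2n$ in $B(z,\ell)$, and has at most $\ln^2n$ $(z,\ell)$-runs.\\
(c) For all $h\geq1$, $\diam\Gamma(I)\preceq\psi_b(h)$ whenever $S_I$ has Euclidean diameter at most $h$.
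\end{lem}
\begin{proof}
Parts (a) and (b) follow from exponential tail bounds and a union bound. For (c), call the path between successive visits of the level to distinct multiples of $2^i$ an $i$-step. W.o.p., every $(i+1)$-step consists of at most $\ln^2n$ $i$-steps, and every $0$-step lasts at most $\ln^2n$. By Lemma \ref{moments}(b) with $p$ large, w.o.p.\ every $i$-step has $R\preceq\psi_b(2^i)$. Any subinterval of $I$ is a union of at most $2\ln^2n$ $i$-steps for each $i$ with $2^i\leq h$, together with at most two incomplete $0$-steps. Subadditivity completes the proof.
\end{proof}

For a regular path, (a) and (b) imply that blocks have Euclidean diameter at most $\sqrt b\ln^2n$, and that all degrees in $\Gamma(I)$ are $\preceq1$.

We next construct pieces of large resistance that cannot be bypassed. Let $\tau$ be the hitting time of level $4H$, where $H$ is an integer. Call $a\in\{1,\dots,3H\}$ a \emph{barrier} if the level stays at least $a$ from the hitting time of $a$ until $\tau$. A \emph{plug} is the interval $I=[u,u']$ between the hitting times of two barriers, and its size is $R[u,u']$. As long as the walk stays at or above level $3H$ after $\tau$, the earlier blocks are attached to $\Gamma(I)$ only at $u$, the later blocks are attached only at $u'$, and there is no edge between the earlier and later blocks. The following proof combines the decomposition of Hammersley and Welsh \cite{HW} with a count of points of increase, cf.\ \cite{Pe}.

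\begin{lem}\label{plug}
Let $H\geq\sqrt b\ln^3n$. With probability $\succeq1$, there is a plug of size $\succeq\psi_b(H)$, $\tau\leq H^2\ln^2n$, and $S_{[0,\tau]}\subseteq B(0,H\ln^2n)$.
\end{lem}
\begin{proof}
Let $h_0\leq H$ attain the maximum defining $\psi_b(H)$. On a regular path, a piece whose level changes by at least $H/2$ has distinct end blocks of degree $\preceq1$. Hence $\bE R[0,\tau_{h_0}]\succeq1$, and so $\bE R[0,\tau_{h_0}]\succeq\psi_b(H)$.

An $h$-crossing is a path from level $0$, stopped at level $h$, that avoids level $-1$. The walk performs one with probability $1/(h+1)$. Let $\phi(h)$ be the mean of $R$ along it, conditional on this event. The times up to $\tau_{h_0}$ at which the level takes a new value fall into alternating sequences of new maxima and new minima. Cut the path at the end of each sequence. The pieces are crossings, in alternating directions and with strictly increasing spans, and every concatenation of this kind is decomposed in this way. So, given the spans and the first direction, the pieces are independent crossings. By gambler's ruin, the probability that a piece other than the last has span $h$ is at most $1/(h+2)$. For the last piece it is at most $2/h_0\leq4/h$. Therefore
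\[\bE R[0,\tau_{h_0}]\leq5\sum_{h\leq2H}\frac{\phi(h)}{h}.\]

Let $E$ be the event that level $-H$ is avoided until $\tau$. Let $Z$ be the number of barriers, and let $R^*$ be the largest size of a plug, or zero if there is none. Summing over pairs of barriers $a$, $a+h$, we obtain
\[\bE(Z^2R^*;E)\geq\sum_{a\leq H}\sum_{h\leq2H}\frac12\cdot\frac{\phi(h)}{h+1}\cdot\frac1{4H}\succeq\psi_b(H).\]
Levels $a_1<\dots<a_i$ are all barriers with probability at most $H^{-1}\prod_j(a_{j+1}-a_j+1)^{-1}$, and so $\bE Z^4\preceq1$. By Cauchy--Schwarz, $\bE((R^*)^2;E)\succeq\psi_b(H)^2$. On $E$, the time $\tau/H^2$ has exponential tails and $R^*\leq\tau$. Thus, apart from an event of superpolynomially small probability, on $E$ the stated bounds on $\tau$ and $S_{[0,\tau]}$ hold, and $R^*\preceq\psi_b(H)$ by Lemma \ref{regular}(c) and (\ref{growth}). These upper bounds and the second moment lower bound give the result.
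\end{proof}

\section{Resampling the walk inside a ball}\label{ressec}

In this section we show that near misses are unlikely, and that a certain slowly conducting configuration is not. We need two facts about capacity. First, by the last-exit decomposition, a walk started in $B(y,2h/3)$ hits a set $E\subseteq B(y,2h/3)$ before leaving $B(y,h)$ with probability at least $c\,\mathrm{cap}(E)/h$. Second, for each $\eps>0$, a walk stopped once it has moved a distance $h\geq1$ has capacity at least $c_\eps h$ with probability at least $1-\eps$. To see this, take $s$ to be a small multiple of $h^2$, let $G$ be the Green's function, and use the bounds $\mathrm{cap}(S_{[0,s)})\geq s^2/\sum_{i,j<s}G(S_i,S_j)$ and $\bE\sum_{i,j<s}G(S_i,S_j)\leq Cs^{3/2}$.

A \emph{$(z,\ell)$-strand} is a maximal time interval spent in $B(z,4\ell)$ that includes a visit to $B(z,\ell)$. Two such strands form a \emph{near miss of width $w$} if their images are disjoint, but contain points of $B(z,\ell)$ within distance $w$ of each other. Each strand contains the start of one run, and all its visits to $B(z,\ell)$ occur during that run. The next lemma is a hittability estimate of a familiar kind, cf.\ \cite{La96,SS}.

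\begin{lem}\label{miss}
There exists $\eta\in(0,1)$ such that, for all $1\leq w\leq\ell$ and all $z$, the expected number of near misses among the first $\ln^2n$ $(z,\ell)$-runs is at most
\[C(\ln n)^4\,\frac{\ell}{\ell+|z|}\left(\frac w\ell\right)^\eta.\]
The same holds for Brownian motion, for all $0<w\leq\ell$.
\end{lem}
\begin{proof}
The probability that there is any run is at most $C\ell/(\ell+|z|)$, so it is enough to bound the probability of a near miss between two given runs by $C(w/\ell)^\eta$. Cover $B(z,\ell)$ by $C(\ell/w)^3$ balls $B(y,w)$ with $y\in B(z,\ell)$. Set $h_i=4^iw$ for $1\leq i\leq m$, where $m$ is maximal subject to $4h_m\leq\ell$. If the earlier run hits $B(y,w)$, let $E_i$ be its path from the subsequent exit from $B(y,h_i)$ until it has moved a further distance $h_i/2$. Given the past, $\mathrm{cap}(E_i)\geq c_\eps h_i/2$ with probability at least $1-\eps$. So, outside an event of probability $C(\ell/w)^32^m\eps^{m/2}$, this inequality holds for at least half of the $i$, for every $y$ whose ball is hit. For small $\eps$, this probability is at most $Cw/\ell$.

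When the later run first comes within $w$ of a point of the earlier one in $B(z,\ell)$, it lies in $B(y,2w)$ for such a $y$. For each of the above indices $i$, it then has conditional probability at least $c$ of hitting $E_i$ between its exits from $B(y,h_i)$ and $B(y,4h_i)$. It therefore avoids the earlier run with probability at most $(1-c)^{m/2}$. The proof for Brownian motion is identical.
\end{proof}

For the rest of the section, stop $S$ at its exit time $T$ from $B(0,M)$, and write $\Gamma=\Gamma([0,T])$. Fix $\delta>0$, and suppose that
\begin{equation}\label{scales}
\nu=n^\delta,\qquad\ell\geq\sqrt b\ln^3n,\qquad L^+=\ell\nu^3,\qquad2L^+<|z|\leq M-2L^+.
\end{equation}
We consider the radii $L=1000^i\ell\nu$ lying in $[\ell\nu,\ell\nu^2]$. For each of them, put $D=B(z,2L)$ and $D'=B(z,L)$.

A \emph{visit} is a maximal time interval spent in $D$ that reaches $D'$. Its \emph{core} runs from its first to its last time in $D'$, and the positions at these two times are its \emph{gates}. The parts of the visit up to the first gate and from the second gate are its \emph{approaches}. The \emph{exterior} is the marked path with the steps of the cores deleted, and $\cF$ is the $\sigma$-algebra that it generates. Given $\cF$, the cores are independent and carry independent marks. A core with gates $x,y$ equals a given path $\omega$ from $x$ to $y$ in $D$ with probability $6^{-|\omega|}/G_D(x,y)$. We call a choice of marked cores a \emph{filling}.

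The radius $L$ is \emph{good} if the following $\cF$-measurable conditions hold.
\begin{itemize}
\item[(G1)] There are at most $k$ cores.
\item[(G2)] For each gate $x$, the exterior enters $B(x,\kappa L)$ only along the approach adjoining $x$. In particular, the gates are more than $\kappa L$ apart.
\item[(G3)] Every maximal time interval spent in $B(z,L^+)$ that reaches $B(z,3L)$ contains a core.
\item[(G4)] Given $\cF$, the path is regular with probability at least $1-1/n$.
\end{itemize}

\begin{lem}\label{good}
For every $K$, there exist $k$ and $\kappa\in(0,1)$ such that, for large $n$, some radius is good with probability at least $1-n^{-K}$.
\end{lem}
\begin{proof}
By Markov's inequality, (G4) holds for all radii w.o.p. For the other conditions we may work with the unstopped walk. Let $J\asymp\ln n$ be the number of radii. After leaving $B(z,L^+)$, the walk reaches $B(z,3\ell\nu^2)$ with probability at most $C/\nu$. So, except with probability $n^{-K-1}$, it makes a bounded number of such excursions. Each of them violates (G3) for at most one radius.

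A \emph{passage} at radius $L$ starts when the walk enters $\{L/3\leq|x-z|\leq3L\}$, and ends when it leaves $\{L/4<|x-z|<4L\}$. Given the past at the start of a passage, the next passage is at the next smaller radius with probability at most $0.01$. With probability at least $0.06$, it is at the next larger radius or does not exist. By Azuma's inequality, there is a constant $k'$ such that, except with probability $n^{-K-1}$, there are at most $k'J/4$ passages in all. Then at least $3J/4$ radii have at most $k'$ passages.

Condition on the sequence of starting and ending points of all passages, so that the passages become independent. By the Harnack inequality, consider an event that a passage determines by a stopping time at which $L/3\leq|S-z|\leq3L$: its probability is at most $C$ times its probability for the unconditioned walk. Now start that walk at a distance of order $L$ from the boundary of $D'$, and let $x$ be on this boundary. The expected number of times that $x$ is a gate is at most $CL^{-2}$, and $B(x,\kappa L)$ is hit with probability at most $C\kappa$.

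At a radius with at most $k'$ passages, (G1) therefore fails with probability at most $Ck'/k$. A failure of (G2) involves a gate $x$ and an offending time in $B(x,\kappa L)$. If these belong to different passages, or are separated by an exit from $D$, we sum the product of the above two bounds over $x$. By independence or the Markov property, the total is at most $Ck'^2\kappa$.

Otherwise a single passage contains a complete visit, in which one approach comes within $\kappa L$ of the gate of the other. The expected number of such visits is at most $CL^{-1}\sum6^{-|\omega|}$, where the sum is over the excursions $\omega$ into $D$ with this property. The sum is invariant under time reversal, so we may assume that $x$ is the first gate. The possible first approaches have total weight at most $CL$. After $x$, and after next leaving $B(x,\sqrt\kappa L)$, the walk must either return to $B(x,\kappa L)$ or leave $D$ without hitting $D'$. Each has probability at most $C\sqrt\kappa$.

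Consequently, (G1) or (G2) fails at such a radius only on an event that is determined by its own passages, and has conditional probability at most $\eps:=C(k'/k+k'^2\sqrt\kappa)$. More than $J/4$ of these independent events occur with probability at most $2^J\eps^{J/4}$. This is at most $n^{-K-1}$ for suitable $k$ and $\kappa$.
\end{proof}

Suppose that $L$ is good. A core ending at $y$ is the Doob transform of the walk by $G_D(\cdot,y)$, a function that is positive and harmonic on $B(z,L/2)$. So the law of each $(z,\ell)$-run, given $\cF$ and the past, is at most $C$ times its law for simple random walk. The proof of Lemma \ref{miss} thus gives
\begin{equation}\label{condmiss}
\bE\left(\#\{\text{near misses of $(z,\ell)$-strands}\}\mathbf{1}_{\{\text{regular}\}}\,\big|\,\cF\right)\preceq(w/\ell)^\eta.
\end{equation}

Call a block \emph{outer} if it contains no time of a core. The outer blocks, and the edges between them, do not depend on the filling. A \emph{terminal} is a maximal string of consecutive blocks that all meet $B(z,L^+)$, and at least one of which meets $B(z,3L)$. For regular fillings, the terminals have the following properties. There are at most $k$ of them, by (G1) and (G3), and the outer blocks of each do not depend on the filling. They contain all non-outer blocks and all neighbours of such blocks. They lie in $B(z,2L^+)$, and each spans a network of diameter $\preceq\psi_b(L^+)\preceq\nu^6\psi_b(\ell)$.

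We call a regular filling a \emph{star} if it has two further properties.
\begin{itemize}
\item[(S1)] The union of the terminals spans a connected network of diameter $\preceq\nu^6\psi_b(\ell)$.
\item[(S2)] Let $U$ be a set of outer blocks that contains, for each approach, all or none of the outer blocks meeting it. Then $\mathbf{1}_U$ extends to a function $\phi:\Gamma\to[0,1]$ such that every edge function $f$ satisfies
\[\Big|\sum f(e)\nabla\phi(e)\Big|^q\preceq\psi_b(\ell)^{-1}\sum|f(e)|^q,\]
where the sums are over the edges having a non-outer endpoint.
\end{itemize}

\begin{lem}\label{star}
If $L$ is good, then the conditional probability of a star, given $\cF$, is $\succeq1$.
\end{lem}
\begin{proof}
Put $h=\kappa L/10$. For a gate $x$, choose a signed coordinate vector $e$ with $e\cdot(z-x)\geq L/2$, and measure levels in the direction $e$. Let $\Sigma_x$ be the polygonal line from $x+he$ through $x+2he$ to $z$. The level increases along $\Sigma_x$, and $\Sigma_x$ stays within distance $L-2h/5$ of $z$. It also stays within $2h$ of the segment $[x,z]$, and hence, by (G2), more than $4h$ away from every other gate.

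A \emph{leg} from $x$ is a marked path with three parts. The first part stays within $h/100$ of the segment $[x,x+he]$ until its level has increased by $h$. The second realises the event of Lemma \ref{plug} with $H=\lfloor L/\ln^3n\rfloor$, and so stays in $B(x+he,h/50)$. The third stays within $h/10$ of $\Sigma_x$, never falls more than $H$ below its initial level, and ends on hitting $B(z,L/4)$. The walk performs the first part with probability at least $c$, and the second with probability $\succeq1$. It performs the third with probability $e^{-O(\ln\ln n)}$, by following a chain of balls whose radii double until they are of order $h$.

Form each core from a leg from its first gate, a middle path in $B(z,L/2)$, and the reversal of a leg from its second gate. This decomposition is unique. We require that the first middle path begins with a piece in $B(z,L/3)$ of capacity at least $cL$, and that all the other middle paths hit this piece. By the two facts about capacity, the strong Markov property and the bound $G_{B(z,L/2)}\geq c/L$ on $B(z,L/3)^2$, the admissible middle paths have total weight at least $c/L$ for each core. Since $G_D(x,y)\leq C/(\kappa L)$, such fillings have conditional probability $\succeq1$. By (G4), so do those among them that are regular.

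For these fillings, every core meets the first one, and (S1) follows from (G3). To check (S2), consider the leg from $x$. Up to the end of its plug it lies in $B(x,2h)$, a ball that no other leg and no middle path enters. From the start of its plug it stays at distance more than $1$ from the complement of $D'$, and so avoids the exterior. Before the plug it can meet the exterior only in the approach adjoining $x$, by (G2). Thus the plug $I$ is attached to the rest of $\Gamma$ only at its two ends.

There is a function $\phi_x:\Gamma(I)\to[0,1]$, equal to $1$ at the end nearer the gate and $0$ at the other, such that $|\sum f\nabla\phi_x|^q\preceq\psi_b(\ell)^{-1}\sum|f|^q$ on $\Gamma(I)$. Indeed, take the voltage if $q=2$, and a truncated and rescaled distance function if $q=1$. Let $\chi_x$ be the value of $\mathbf{1}_U$ on the approach adjoining $x$. Define $\phi$ to be $\chi_x$ on the leg before the plug, $\chi_x\phi_x$ on the plug, and $0$ on all remaining non-outer blocks. Among the edges in (S2), only those of the at most $2k$ plugs have $\nabla\phi\neq0$, and (S2) follows.
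\end{proof}

\section{Removal of near misses}\label{nearsec}

The aim of this section is to prove that coarse-graining does not increase distances by more than a subpolynomial factor, when the number of blocks is held fixed.

\begin{prop}\label{main}
For fixed $A$, and uniformly in $b\leq n^A$, we have $\psi_b(n\sqrt b)\preceq\psi_1(n)$.
\end{prop}

We begin with a deterministic lemma. Let $N$ and $N'$ be networks that share a vertex set $O$ and a set of edges between vertices of $O$. Call these edges common, and all others inner. Let $A_1,\dots,A_k$ be disjoint vertex sets of $N$ whose union contains every vertex outside $O$ and both ends of every inner edge. Let $A'_1,\dots,A'_k$ be such sets for $N'$, with $A_i\cap O=A'_i\cap O$. Let $f$ and $f'$ be the optimal flows in $N$ and $N'$ between the same two vertices of $O\setminus\bigcup A_i$. Write $\cE_*$ and $\cE'_*$ for their costs on the edges spanned by $\bigcup A_i$ and $\bigcup A_i'$.

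\begin{lem}\label{electric}
Suppose that each $A_i$, and also $\bigcup A'_i$, spans a network of diameter at most $\Lambda$. Suppose that, whenever $U\subseteq O$ splits none of the sets $A_i\cap O$, the function $\mathbf{1}_U$ has an extension $\phi$ to $N'$ such that, for all $g$,
\begin{equation}\label{slow}
\Big|\sum_{e\text{ inner}}g(e)\nabla\phi(e)\Big|^q\leq\mu^{-1}\sum_{e\text{ inner}}r(e)|g(e)|^q.
\end{equation}
If $e_0$ is an inner edge of $N$ with resistance $\lambda>\max\{(k+1)\Lambda,\mu\}$, then
\[\lambda|f(e_0)|^q\leq Ck^2\left(\frac\Lambda\lambda\cE_*+\frac\lambda\mu\cE'_*\right).\]
\end{lem}
\begin{proof}
First let $q=2$. Let $v,v'$ be the voltages, so that $f=\nabla v/r$ and $f'=\nabla v'/r$, and let $V=|\nabla v(e_0)|$. We have $\osc_{A_i}v\leq\sqrt{\Lambda\cE_*}$. After adding a constant, we also have $|v'|\leq\sqrt{\Lambda\cE'_*}$ on $\bigcup A_i'$. If $V\leq k(\sqrt{\Lambda\cE_*}+2\sqrt{\Lambda\cE'_*})$, the claim follows.

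Otherwise there is a number $s$, strictly between the values of $v$ at the ends of $e_0$, whose distance from every interval $[\min_{A_i}v,\max_{A_i}v]$ exceeds $\sqrt{\Lambda\cE'_*}$. Set $U=\{x\in O:v(x)-v'(x)>s\}$. On $A_i\cap O$, the indicator $\mathbf{1}_U$ agrees with $\mathbf{1}_{\{v>s\}}$, which is constant on $A_i$. Extend $\mathbf{1}_U$ to $N$ by $\chi=\mathbf{1}_{\{v>s\}}$, and to $N'$ by $\phi$. Both flows have the same source and sink, and so $\sum_Nf\nabla\chi=\sum_{N'}f'\nabla\phi$. On common edges, $(f-f')\nabla\mathbf{1}_U\geq0$ by the definition of $U$. On inner edges of $N$, $f\nabla\chi\geq0$. Hence
\[\frac V\lambda\leq\sum_{\text{inner in }N}f\nabla\chi\leq\sum_{\text{inner in }N'}f'\nabla\phi\leq\sqrt{\cE'_*/\mu},\]
which gives $V^2/\lambda\leq(\lambda/\mu)\cE'_*$.

Now let $q=1$, and let $\Delta,\Delta'$ be the lengths of the two geodesics. We may assume that the first uses $e_0$, and must show that $\cE'_*\geq\mu$. Replacing the part of this geodesic between its first and last visits to $\bigcup A_i$ shows that $\Delta'\leq\Delta-\lambda+\Lambda$. Suppose that $\cE'_*<\mu$. By (\ref{slow}) with $U=A_i\cap O$, each maximal stretch of inner edges in the second geodesic then starts and ends in the same $A_i'$. We can follow its common edges in $N$, crossing each $A_i$ at most once, and so $\Delta\leq\Delta'+k\Lambda$. This contradicts $\lambda>(k+1)\Lambda$.
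\end{proof}

Fix $\eps\in(0,1/2)$, let $\nu=n^{\eta\eps/40}$, and set
\[t=n^2b,\quad M=\sqrt t\ln^2n,\quad w=\sqrt b\ln^2n,\quad\ell_j=wn^\eps\nu^j,\quad\lambda_j=\nu^{21}\psi_b(\ell_j).\]
Here $0\leq j\leq J$, and $J$ is the first index with $\ell_J\nu^3>M/10$. Note that $J$ is bounded as $n\to\infty$. As before, we stop the walk on leaving $B(0,M)$.

We build a network $N_j$ by adding edges, called \emph{bridges}, to $\Gamma$. The \emph{centres} at stage $j$ are the points of $\lfloor\ell_j/2\rfloor\mathbb{Z}^3$, so that every site is within $\ell_j/2$ of a centre. For each centre $z$, consider the pairs of $(z,\ell_j)$-strands that form a near miss of width $w$, with one of the two close points lying in $B(0,M/2)$. For each such pair, join the first times of the two strands by an edge of resistance $\lambda_j$. On a regular path there are at most $\ln^4n$ bridges per centre. By Lemma \ref{miss}, the expected number of bridges, counted on regular paths, is
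\begin{equation}\label{count}
\preceq\nu^{-40}\text{ for each centre},\qquad\preceq\nu^{-40}t/\ell_j^2\text{ in total}.
\end{equation}

Let $f_u$ be the optimal flow from time $0$ to time $u$ in $N_j$, and define
\[F_j(s):=\bE\sum_{u\leq s\wedge T}\cE(f_u),\qquad G_j(s):=\bE\Bigg(\sum_{u\leq s\wedge T}\ \sum_{e\text{ bridge}}\lambda_j|f_u(e)|^q;\ \text{regular}\Bigg).\]
The sums inside these expectations are at most $s^2$. Events of probability $n^{-K}$, with $K$ large, may therefore be neglected.

\begin{lem}\label{bridges}
For $j<J$ and $t\leq s\leq2^Jt$,
\[G_j(s)\preceq\nu^{-6}F_j(2s)+\nu^{-10}t\psi_b(M).\]
\end{lem}
\begin{proof}
Write $\ell=\ell_j$, $\lambda=\lambda_j$ and $L^+=\ell\nu^3$. A bridge costs at most $\lambda\leq\nu^{21}\psi_b(M)$ for each $u$. There are at most $C\nu^9$ centres with $|z|\leq2L^+$. For any centre $z$, there are $\preceq\nu^6\ell^2$ times $u$ with $S_u\in B(z,2L^+)$. By (\ref{count}), the pairs $(z,u)$ of these two kinds contribute $\preceq\nu^{-10}t\psi_b(M)$.

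Any other centre that can have a bridge satisfies (\ref{scales}). Fix such a $z$. Let $Q_z$ be the cost of its bridges, summed over the $u\leq s\wedge T$ with $S_u\notin B(z,2L^+)$. Let $Y_z(s)$ be the cost of all edges whose end blocks lie in $B(z,2L^+)$, summed over $u\leq s\wedge T$. Fix a radius $L$ and an exterior for which $L$ is good. Let $N$ and $N'$ be the networks $N_j$ arising from a regular filling and from a star.

We apply Lemma \ref{electric}, taking $O$ to be the set of outer blocks and the $A_i$ to be the terminals. The common edges are the edges of $\Gamma$ between outer blocks, and the bridges whose centres are more than $2L+6\ell$ from $z$. These do not depend on the filling. The remaining bridges have both ends in terminals, and there are $\preceq\nu^6$ of them. Their contribution to the left-hand side of (\ref{slow}) is therefore $\preceq\nu^6\lambda^{-1}\sum_{\text{inner}}r|g|^q$. By (S1) and (S2), the hypotheses of the lemma hold with $\Lambda\preceq\nu^6\psi_b(\ell)$ and $\psi_b(\ell)\preceq\mu\leq\psi_b(\ell)$.

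The cores of the star last for a total time $\preceq L^2$, which is less than $t$ for large $n$. So the times $u$ counted in $Q_z$ correspond to distinct times, not exceeding $2s$, for the star. If $n_z$ is the number of bridges at $z$ in $N$, and $Y_z'$ refers to $N'$, it follows that
\[Q_z\preceq n_z\left(\nu^{-15}Y_z(s)+\nu^{21}Y'_z(2s)\right).\]
Average this over the stars. By Lemma \ref{star}, we may replace $Y'_z(2s)$ by $\bE(Y_z(2s)\,|\,\cF)$, which no longer depends on the filling. Now take expectations, using $n_z\preceq1$ for the first term and (\ref{condmiss}) for the second. This yields
\[\bE(Q_z;\ \text{regular},\ L\text{ good})\preceq(\nu^{-15}+\nu^{21-40})\,\bE Y_z(2s).\]
Finally, sum over the $O(\ln n)$ radii, using Lemma \ref{good}, and then over $z$. Each edge is counted in $Y_z$ for at most $C\nu^9$ centres, and the result follows.
\end{proof}

We will also use the multidimensional Koml\'os--Major--Tusn\'ady theorem \cite{Za}. It states that, for each $s\geq2$, one can couple $S$ with a Brownian motion $W$ of covariance $I/3$ so that
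\begin{equation}\label{kmt}
\bP\Big(\max_{u\leq s}|S_u-W_u|>C\ln s+x\Big)\leq Ce^{-cx},\qquad x\geq0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
Assume that the path is regular. Suppose that $S_u\in B(0,M/2)$ and $|S_u-S_{u'}|\leq w$, and take a stage $j$ centre $z$ within $\ell_j/2$ of $S_u$. The $(z,\ell_j)$-strands containing $u$ and $u'$ either coincide, or intersect, or are bridged. Hence they lie in a subnetwork of $N_j$ of diameter at most $3\lambda_j$, all of whose blocks meet $B(z,4\ell_j)$. We use this observation twice.

First, we pass from $N_j$ to $N_{j+1}$. The two strands of a stage $j$ bridge are contained in stage $j+1$ strands as above. So we can apply (\ref{reroute}), keeping the edges of $\Gamma$, with $\Lambda_e=3\lambda_{j+1}\leq C\nu^2\lambda_j$ and congestion $\preceq\nu^3$. Together with Lemma \ref{bridges}, this gives, for large $n$,
\begin{equation}\label{step}
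F_{j+1}(s)\leq2F_j(s)+\nu^{5+o(1)}G_j(s)+1\leq3F_j(2s)+\nu^{-4}t\psi_b(M).
\end{equation}

Second, we bound $F_0$. Using (\ref{kmt}) twice, couple $S$ with another simple random walk $\tilde S$ so that w.o.p.\ $|S_{bi}-\sqrt b\tilde S_i|\leq w/2$ for all $i\leq2^Jn^2$. Let $\tilde\Gamma$ be the network of these steps of $\tilde S$, with block parameter $1$. W.o.p.\ it has diameter $\preceq\psi_1(n)$, and $S$ stays in $B(0,M/2)$ until time $2^Jt$. Map the vertex $i$ of $\tilde\Gamma$ to the time $bi$ in $N_0$. An edge between consecutive times is replaced by $\preceq1$ consecutive blocks. An edge with $\tilde S_i=\tilde S_{i'}$ has $|S_{bi}-S_{bi'}|\leq w$, and is replaced using the observation. By (\ref{growth}), $\lambda_0\preceq n^{3\eps}$. By Lemma \ref{regular}(b) for $\tilde S$, the congestion is $\preceq n^{2\eps}$. Every time up to $2^Jt$ is within $\ln^2n$ blocks of some $bi$, and so
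\begin{equation}\label{first}
F_0(2^Jt)\preceq n^{5\eps}t\psi_1(n).
\end{equation}

It remains to bound $F_J(t)$ from below. Apply Lemma \ref{plug} with $H=\lfloor\sqrt t/\ln^2n\rfloor$, and require also that after $\tau$ the walk exceeds level $M$ before it falls below level $3H$. This has probability $\succeq1$. The plug then separates $0$ from every $u\in[t/2,t]$ in $\Gamma$, and it has size $\succeq\psi_b(H)\succeq\psi_b(M)$. By (\ref{count}), $N_J\neq\Gamma$ has probability $\preceq\nu^{-34}$, and w.o.p.\ $T\geq t$. Hence $F_J(t)\succeq t\psi_b(M)$. Iterating (\ref{step}) and inserting (\ref{first}), we arrive at
\[\psi_b(M)\preceq n^{5\eps}\psi_1(n)+\nu^{-4}\psi_b(M).\]
The last term can be absorbed into the left-hand side, and $\eps$ is arbitrary.
\end{proof}

\section{Existence of the exponents}\label{expsec}

We now compare the walk with Brownian motion. Set
\[\beta(m):=1+\max_{m'\leq m}\bE R_{\cB_{m'}}(0,m'-1).\]
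Throughout this section $m=n^2$. Apply Lemma \ref{moments}(a) to one plus the distance between the ends of a string of vertices of $\cB_m$, measured within that string. It shows that, w.o.p., $\diam\cB_{m'}\preceq\beta(m)$ for all $m'\leq m$.

Let $\Delta^b_m$ be the graph on $\{0,\dots,m-1\}$ in which distinct $i,j$ are adjacent if they are consecutive, or if $S_{[ib,(i+1)b)}\cap S_{[jb,(j+1)b)}\neq\emptyset$. For a unit flow $f$ from $x$ to $y$ in this graph, let $f_i=\sum_{e\ni i}|f(e)|+\mathbf{1}_{\{i=x\}}+\mathbf{1}_{\{i=y\}}$. In analogy with the vertex extremal length used in \cite{BH}, define
\[V^b_m:=\max_{x,y}\min_f\sum_if_i^q.\]
Then $V_m^b\leq4m$, and $V^b_m\leq C(1+\max\deg)(1+\diam\Delta^b_m)$.

\begin{lem}\label{transfer}
For each $p\geq1$ there is an integer $A$ such that:\\
(a) $\beta(m)\preceq\psi_b(n\sqrt b)$ for $b=n^A$;\\
(b) $\|V^b_{m'}\|_p\preceq\beta(m)$, uniformly over all $b\geq n^A$ and $m'\leq m$.
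\end{lem}
\begin{proof}
Let $Z_u=b^{-1/2}S_{\lfloor bu\rfloor}$. By (\ref{kmt}) and Brownian scaling, we can arrange that w.o.p.\ $|Z_u-W_u|\leq n^{-A/3}$ for all $u\leq m$, uniformly in $b\geq n^A$. We work at unit scale, with a grid of $n^{3+o(1)}$ centres covering both paths up to time $m$. W.o.p., for both paths, the strands at these centres number at most $\ln^2n$ each and last at most $\ln^3n$, and unit time intervals have images of diameter at most $\ln n$. In particular, $\cB_m$ and $\Delta^b_m$ have degrees $\preceq1$. These estimates are also uniform in $b$. By Lemma \ref{miss}, except with probability $n^{4-A\eta/3}$, neither path has a near miss of width $2n^{-A/3}$ at any of the centres. Choose $A$ so that this probability is at most $m^{-p}$, which makes the exceptional event negligible.

Off this event, if either path takes the same value at times $u,u'\leq m$, then the other takes the same value at two times within $\ln^3n$ of $u$ and $u'$. So an edge in a block graph of one path can be replaced by a path of length $\preceq1$ in a block graph of the other, with congestion $\preceq1$. Apply (\ref{reroute}) from $\Gamma([0,b(m'-\ln^4n)])$ to $\cB_{m'}$ for (a), and from $\cB_{m'-\ln^4n}$ to $\Delta^b_{m'}$ for (b). Shortening the first graph ensures that the replacement paths stay in the second. The vertices that are left over are reached along $\preceq1$ consecutive edges. The claims now follow from Lemma \ref{regular}(c) and the above bound on $\diam\cB_{m'}$.
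\end{proof}

\begin{prop}\label{exponent}
There is a constant $\alpha=\alpha(q)$ such that $\psi_1(h)=h^{\alpha+o(1)}$ and $\beta(h)=h^{\alpha/2+o(1)}$ as $h\to\infty$.
\end{prop}
\begin{proof}
Lemma \ref{transfer}(a) and Proposition \ref{main} give $\beta(n^2)\preceq\psi_1(n)$. Since both functions are monotone, it suffices to prove that
\begin{equation}\label{fekete}
\limsup_{h\to\infty}\frac{\ln\psi_1(h)}{\ln h}\leq\liminf_{n\to\infty}\frac{\ln\beta(n^2)}{\ln n}.
\end{equation}
In this proof $\Gamma$ has block parameter $1$. Let $D_s=1+\diam\Gamma([0,s))$, and let $D^{(i)}$ be the copy of $D_b$ belonging to $[ib,(i+1)b)$. Given a flow $f$ in $\Delta^b_m$, realise each edge by an edge of $\Gamma([0,mb))$, and complete the flow inside the $i$th interval at cost at most $f_i^q(D^{(i)}-1)$. This shows that $D_{mb}\leq2V^b_m\max_iD^{(i)}$.

For each $i$, we have $V^b_m\leq V_i^-+V_i^++4$, where $V^\pm_i$ are defined from the subgraphs on either side of $i$. These two variables are independent of $D^{(i)}$. Consequently,
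\[\|D_{mb}\|_p\leq2m^{1/p}\Big(4+2\max_{m'\leq m}\|V^b_{m'}\|_p\Big)\|D_b\|_p.\]
Fix $p$, and then fix a large $n$. By Lemma \ref{transfer}(b), $\|D_{mb}\|_p\leq m^{2/p}\beta(m)\|D_b\|_p$ for all $b\geq b_0:=n^A$. Hence
\[\|D_{b_0m^j}\|_p\leq b_0\big(m^{2/p}\beta(m)\big)^j,\qquad j\geq0.\]
If $u\leq s$, then $[0,u]$ consists of at most $m$ intervals of the form $[ib_0m^j,(i+1)b_0m^j)$ for each $j$, and at most $b_0$ further times. Taking the maximum over such intervals costs a factor $s^{1/p}$ in $L^p$, and so, as $s\to\infty$,
\[\Big\|\max_{u\leq s}R[0,u]\Big\|_p\leq s^{3/p+\ln\beta(m)/\ln m+o(1)}.\]
Since $R[0,\tau_h]\leq\tau_h$ and $\tau_h/h^2$ has exponential tails, we may take $s=h^2\ln^2h$. Thus the left-hand side of (\ref{fekete}) is at most $6/p+\ln\beta(n^2)/\ln n$, for every $p$ and all large $n$.
\end{proof}

We set $\gamma=\alpha(1)$ and $\rho=\alpha(2)$. By the definition of $\beta$, these are $2\theta$ and $2\theta_{\rm res}$.

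\section{Almost-sure behaviour and transition probability}\label{assec}

In this section $b=1$. So far we know only that distances attain their expected order with probability $n^{-o(1)}$. We improve this to an almost-sure statement by resampling around cut points. Recall that $u$ is a cut time if $S_{[0,u]}\cap S_{[u+1,\infty)}=\emptyset$. Lawler \cite{La96} proved that, for the intersection exponent $\zeta$, which is known to lie in $(0,1/2)$,
\begin{equation}\label{cut}
\begin{gathered}
\bP(S_{[0,u]}\cap S_{[u+1,2u]}=\emptyset)\leq Cu^{-\zeta},\\
\#\{\text{cut times in }[0,u]\}=u^{1-\zeta+o(1)},\qquad\bP\text{-a.s.}
\end{gathered}
\end{equation}
Let $R^{(q)}_\cG$ denote $d_\cG$ if $q=1$ and $R_\cG$ if $q=2$.

\begin{lem}\label{lower}
$\bP$-a.s., $R^{(q)}_\cG(0,B(0,n)^c)\geq n^{\alpha-o(1)}$.
\end{lem}
\begin{proof}
By monotonicity we may let $n$ run through the powers of two. Fix $\eps\in(0,1)$, and use the setting of Section \ref{ressec} with $M=n^3$, $\ell=n^{1-\eps}$ and $\nu=n^{\eps/20}$. Identify all the times at which $|S|>n$ to a single vertex $\partial$ of $\Gamma$, and let $F=R_\Gamma(0,\partial)$. For $z\in\lfloor\ell/2\rfloor\mathbb{Z}^3$ with $2L^+<|z|\leq n/2+\ell$, let $C_z$ be the event that, for some $u$,
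\[S_u\in B(z,\ell),\qquad S_{[0,u]}\subseteq B(0,n/2),\qquad S_{[0,u]}\cap S_{[u+1,T]}=\emptyset.\]
Let $Z$ be the number of $z$ for which $C_z$ occurs.

We first show that, $\bP$-a.s., $Z\geq\nu^{20}$ for large $n$. Let $\xi(s,s')$ count the $u\in[s,s')$ with $S_{[s,u]}\cap S_{[u+1,s']}=\emptyset$. By (\ref{cut}), $\bE\xi(0,s)\leq Cs^{1-\zeta}$. Lemma \ref{moments}(a) and Lemma \ref{regular}(b) then show that, w.o.p., every ball of radius $h$ contains $\preceq h^{2(1-\zeta)}$ of the cut points visited before $T$. On the other hand, the walk almost surely has $n^{2(1-\zeta)-o(1)}$ cut times before it leaves $B(0,n/2)$. A vanishing proportion of the corresponding points lie in $B(0,3L^+)$. Thus $Z\geq(n/\ell)^{2(1-\zeta)}n^{-o(1)}$, which exceeds $n^\eps=\nu^{20}$.

Next, fix $z$ and $L$. Consider an exterior for which $L$ is good, and which has a filling satisfying $C_z$ and $F\leq\psi_1(\ell)$. For this filling the time $u$ lies in a core. Let $U$ be the set of outer times preceding that core. Then $U$ contains $0$ but not $\partial$, splits no approach, and is joined by no edge to the other outer times.

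Now insert a star instead, and let $f$ be the optimal flow from $0$ to $\partial$. The function $\phi$ in (S2) satisfies $|\sum f\nabla\phi|=1$, and so $f$ has cost $\succeq\psi_1(\ell)$ inside $B(z,2L^+)$. Moreover, contracting the union of the terminals to a point gives the same network for both fillings. The optimal flow in that network costs at most $\psi_1(\ell)$, and passes at most one unit through the contracted point. By (S1), it follows that $\cE(f)\preceq\nu^6\psi_1(\ell)$.

Let $\Pi_z$ be the event that the optimal flow satisfies these two bounds. On any path, $\Pi_z$ holds for $\preceq\nu^6\cdot\nu^9$ points $z$, because each edge lies in at most $C\nu^9$ of the balls. Lemmas \ref{good} and \ref{star} therefore give
\[\bE(Z;F\leq\psi_1(\ell))\preceq1+\sum_z\bP(\Pi_z)\preceq\nu^{15}.\]
Hence $\bP(Z\geq\nu^{20},F\leq\psi_1(\ell))\preceq\nu^{-5}$. By Borel--Cantelli, $F>\psi_1(n^{1-\eps})$ for large $n$, $\bP$-a.s.

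Almost surely, for large $n$, the walk does not return to $B(0,n+1)$ after $T$. Map each site of $\cG$ to the time of its first visit. An edge of $\cG$ meeting $B(0,n)$ is then replaced by a path of at most three edges in $\Gamma$, with congestion at most six. So (\ref{reroute}) gives $F\leq CR^{(q)}_\cG(0,B(0,n)^c)$. Proposition \ref{exponent} completes the proof, since $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Let $\cG_u$ be the graph formed by the first $u$ steps of $S$. W.o.p., these steps cross no edge more than $\ln^2n$ times for $u\leq n$. Projecting flows from $\Gamma([0,u])$ and applying Lemma \ref{regular}(c), we find that w.o.p.
\[\max_{u\leq n}R_{\cG_u}(0,S_u)\preceq\psi_1(\sqrt n\ln n)=n^{\alpha/2+o(1)}.\]
This bound thus holds almost surely and in expectation. Now $R^{(q)}_\cG\leq R_{\cG_u}$, and $|S_u|=u^{1/2+o(1)}$ almost surely. Combining these facts with Lemma \ref{lower} gives all the almost-sure statements, and Fatou's lemma gives the lower bounds in expectation.

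The inequality $\rho\leq\gamma$ is clear. Each cut time $u$ provides an edge $\{S_u,S_{u+1}\}$ that separates the past from the future, and so $\rho\geq2(1-\zeta)>1$ by (\ref{cut}). Finally, the loop-erasure of $S$ stopped on leaving $B(0,n)$ is a path in $\cG$ whose expected length is at most $n^{5/3+o(1)}$ \cite{La99,Sh18}. Hence $\gamma\leq5/3$.
\end{proof}

The passage from resistance and volume estimates to the behaviour of $X$ follows standard lines, cf.\ \cite{BCK,KM}. We include the details because the estimates are available only at the origin.

\begin{proof}[Proof of Theorem \ref{walk}]
Let $V_n$ be the set of vertices of $\cG$ in $B(0,n)$, and let $\mu$ be the degree measure. By Lemma \ref{regular}(a),(b), Theorem \ref{geo} and Lemma \ref{lower}, $\bP$-a.e.\ realisation satisfies
\[\mu(V_n)=n^{2+o(1)},\qquad\max_{x\in V_n}R_\cG(0,x)=n^{\rho+o(1)},\qquad R_\cG(0,V_n^c)=n^{\rho+o(1)}.\]
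Fix such a realisation. Put $p_t(x,y)=\bP_x^\cG(X_t=y)/\mu(\{y\})$ and $g_t=\sum_{s\leq t}p_s$. Splitting the visits to $x$ at the hitting time of $y$ gives $g_t(x,x)\leq R_\cG(x,y)+g_t(y,x)$. Average this over $y\in V_n$ with respect to $\mu$, taking $n=t^{1/(2+\rho)}$. Since $p_{2t}(x,x)$ decreases in $t$, we obtain, uniformly over $x\in V_n$,
\begin{equation}\label{diag}
g_t(x,x)\leq t^{\frac{\rho}{2+\rho}+o(1)},\qquad p_{2t}(x,x)\leq t^{-\frac{2}{2+\rho}+o(1)}.
\end{equation}

Let $\sigma_n$ be the exit time of $X$ from $V_n$. Then $\bE_0^\cG\sigma_n\leq\mu(V_n)R_\cG(0,V_n^c)=n^{2+\rho+o(1)}$. For a lower bound, fix $\eps\in(0,1)$ and let $t=\lfloor n^{(2+\rho)(1-\eps)}\rfloor$. The number of visits to $0$ before $\sigma_n$ is geometric with mean $n^{\rho+o(1)}$. By (\ref{diag}), the number of visits by time $t$ has mean at most $n^{\rho(1-\eps)+o(1)}$. Comparing both numbers with $n^{\rho(1-\eps/2)}$ shows that
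\begin{equation}\label{exit}
\bP_0^\cG(\sigma_n\leq t)\leq n^{-\rho\eps/2+o(1)}.
\end{equation}
Markov's inequality and Borel--Cantelli along the powers of two now give $\sigma_n=n^{2+\rho+o(1)}$, $\bP_0^\cG$-a.s. This is equivalent to the claim for $\max_{m\leq n}|X_m|$.

By Cauchy--Schwarz and (\ref{exit}),
\[p_{2t}(0,0)\geq\frac{\bP_0^\cG(\sigma_n>t)^2}{\mu(V_n)}\geq n^{-2-o(1)}.\]
Letting $\eps\to0$ and using monotonicity, we obtain a lower bound matching (\ref{diag}). Cauchy--Schwarz and (\ref{diag}) also give $p_t(0,x)\leq t^{-2/(2+\rho)+o(1)}$ for $|x|\leq t^{(1-\eps)/(2+\rho)}$. Summing over these $x$ shows that $\bP_0^\cG(|X_t|\leq t^{(1-\eps)/(2+\rho)})\to0$, which proves the claim for $|X_n|$. The statements for the graph distance follow because $d_\cG(0,x)=|x|^{\gamma+o(1)}$.
\end{proof}

\end{document}
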